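# Plancherel formulae for parabolic subgroups: all classical cases, and a canonical Dixmier–Pukánszky operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolf gave an explicit Plancherel formula for minimal parabolic subgroups of real reductive groups. We extend it in two directions. First, we compute the Plancherel decomposition of every parabolic subgroup of every general linear, symplectic, unitary, quaternionic or orthogonal group over any local field of characteristic ≠ 2. Second, for every quasi-reductive real parabolic subgroup, of any type, we obtain a Dixmier–Pukánszky operator from a single determinant. With this operator the inversion formula has no undetermined constants.

## 1. Introduction

### 1.1 Previous results

Wolf's formula [W1] for a real minimal parabolic $P=MAN$ is a finite sum of Plancherel integrals over stabilizers in $MA$. An operator built from Pfaffians compensates for non-unimodularity. The best results I know beyond this case are the following.

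- Lipsman and Wolf treated most maximal parabolics of the real classical groups [LW1]. They also treated the *good* real parabolics, whose set of simple roots is stable under opposition [LW2]. Their operator comes from the centre of $U(\mathfrak n)$, and they showed that this is possible only for good parabolics. In $GL_n$ these are the parabolics with palindromic block sizes.
- For arbitrary real parabolics, Wolf [W2] obtained formulae for the nilradical and for maximal amenable subgroups, but not for the parabolic itself; see [W3, §1].
- Duflo [Du] reduced the unitary representation theory of algebraic groups in characteristic zero to that of covers of reductive groups. Khalgui and Torasso [KT] gave a general orbit-method Plancherel formula over $\mathbb R$. These results use coadjoint data that remain to be computed for each group.
- The quasi-reductive parabolics were classified in [Pa2, DKT, BM]. Their reductive stabilizers were computed over $\mathbb C$ in [MY], and for $SO(n,\mathbb C)$ and $SO(p,q)$ in [Dj].

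### 1.2 Conventions

Let $F$ be a local field with a nontrivial additive character $\psi$. For $F=\mathbb R$ take $\psi(x)=e^{2\pi ix}$. Haar measures are left invariant and are identified with measures on Lie algebras. The modular function is $\Delta=|\det\mathrm{Ad}|^{-1}$.

The test space $\mathcal S(P)$ is $C_c^\infty(P)$ if $F$ is non-archimedean. Otherwise it is the Schwartz space defined by a matrix norm. Put $(r(g)f)(x)=f(xg)$.

A *twisted group* is a central extension $E$ of a second countable locally compact group by the circle $\mathbb T$. Its representations are unitary, with $\mathbb T$ acting by the identity character. Its functions satisfy $f(tg)=t^{-1}f(g)$, and integrals are over $E/\mathbb T$. An ordinary group $Q$ is treated as $Q\times\mathbb T$.

For a symplectic space $W$, let $Mp(W)$ be the extension of $Sp(W)$ by $\mathbb T$ that carries the Weil representation. Write $Sp(2m)^{[e]}$ for $Sp(2m)$ if $e$ is even, and for $Mp(2m)$ if $e$ is odd.

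A reductive group $R$, possibly with a metaplectic twist, is unimodular and of type I (Harish-Chandra and Bernstein; see [Be, BE]). Its Plancherel measure $\mu_R$ on $\widehat R$ is the input to our formulae.

**Definition.** A *Plancherel system* for $E$ is a measure space $(\Sigma,\mu)$ with a measurable family of pairwise inequivalent irreducible representations $\pi$, such that:

1. Each $\pi$ is given as an induced representation from a closed subgroup of $\ker\Delta$. Let $K$ denote multiplication by $\Delta$ in the induced space.
2. The map $f\mapsto(\pi(f)K^{1/2})_\pi$ extends from $C_c(E)$ to a unitary map of $L^2(E)$ onto $\int^\oplus HS(\mathcal H_\pi)\,d\mu$.

By Lemma 1 below, a Plancherel system for $P$ gives the absolutely convergent formula
$$f(g)=\int_\Sigma \operatorname{tr}\big(K\,\pi(r(g)f)\big)\,d\mu(\pi),\qquad f\in\mathcal S(P).\tag{1}$$

### 1.3 All parabolic subgroups of the classical groups

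For two compositions of the same integer, define a multiset $\mathcal R(\mathbf a|\mathbf b)$ by $\mathcal R(\emptyset|\emptyset)=\emptyset$, by $\mathcal R(\mathbf a|\mathbf b)=\mathcal R(\mathbf b|\mathbf a)$, and by
$$\mathcal R(x,\mathbf a'\,|\,y,\mathbf b')=\begin{cases}\{x\}\sqcup\mathcal R(\mathbf a'|\mathbf b')&x=y,\\ \mathcal R(2x-y,\mathbf a'\,|\,x,\mathbf b')&x<y\le 2x,\\ \mathcal R(\mathbf a'\,|\,y-2x,x,\mathbf b')&2x<y.\end{cases}\tag{2}$$
Zero parts are dropped. For example, $\mathcal R(x,y\,|\,x+y)=\{\gcd(x,y)\}$.

For isometry groups assume $\operatorname{char}F\ne2$. Let $V$ be a nondegenerate $\epsilon$-Hermitian space over $F$, a quadratic extension of $F$, or the quaternion division algebra. Let $P\subset U(V)$ be the stabilizer of an isotropic flag $0=X_0\subsetneq\dots\subsetneq X_k$. Put
$$n=\dim V,\qquad d_i=\dim X_i,\qquad a_i=d_i-d_{i-1},\qquad V_i=X_i^\perp/X_i .$$

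**Theorem A.** *In each case below, $P$ has a Plancherel system with the stated measure space, and (1) holds.*

**(a) General linear groups, any characteristic.** *Let $\mathbb D$ be a central division algebra over $F$. Let $P\subset GL_n(\mathbb D)$ be the parabolic with block sizes $\mathbf a$. Then*
$$(\Sigma,\mu)=(\widehat R,\mu_R),\qquad R=\prod_{m\in\mathcal R(\mathbf a|n)}GL_m(\mathbb D).$$
*Here every matrix entry in $\mathfrak p$ and $\mathfrak r$ carries the self-dual measure of $\mathbb D$.*

**(b) Symplectic, unitary and quaternionic groups.** *Let $b=(b_1,\dots,b_k)$, where $b_i$ runs over representatives of the finitely many classes of nondegenerate $(-\epsilon)$-Hermitian forms of dimension $a_i$. Put*
$$R_b=U(b_1)\times\dots\times U(b_k)\times U(V_k).$$
*If $V$ is symplectic, replace the last factor by $Sp(V_k)^{[d_k]}$. Then $\Sigma=\bigsqcup_b\widehat R_b$, with measure $\prod_i|\mathrm{Pf}(b_i)|\,\mu_{R_b}$ on $\widehat R_b$. The Pfaffians and Haar measures are specified in §3.2.*

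**(c) Orthogonal groups.** *Attach the following data to $i=1,\dots,k$.*

| $d_{i-1},\,d_i$ | group $R_i$ | parameters | weight $\kappa_i$ |
|---|---|---|---|
| even, even | $Sp(a_i)^{[n]}$ | none | $1$ |
| even, odd | $\{\pm1\}\times Sp(a_i-1)^{[n+1]}$ | $q_i$ | $\lvert q_i\rvert^{(a_i+1)/2}$ |
| odd, even | $Sp(a_i-1)^{[n+1]}$ | none | $\lvert q_{i-1}\rvert^{(a_i-1)/2}$ |
| odd, odd | $Sp(a_i-2)^{[n]}$ | $q_i,\ s_i$ | $\lvert q_i\rvert\,\lvert q_{i-1}(q_i-q_{i-1}s_i^2)\rvert^{(a_i-2)/2}$ |

*If $V_k=0$ and $d_k$ is odd, use instead the following data for $i=k$.*

| case | group $R_k$ | parameters | weight $\kappa_k$ |
|---|---|---|---|
| $a_k$ even | $Sp(a_k-2)$ | none | $\lvert q_{k-1}\rvert^{a_k-2}$ |
| $a_k=1$ | $F^\times$ | none | $1$ |
| $a_k\ge3$ odd | $\{\pm1\}\times Mp(a_k-3)$ | $q_k$ | $\lvert q_k\rvert^{(a_k-1)/2}$ |

*Each $q_i$ runs over representatives of $F^\times/F^{\times2}$. Each $s_i$ runs over $F^\times/\pm1$, subject to $q_i\ne q_{i-1}s_i^2$, with additive Haar measure.*

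*Put $R_\infty=O(V_k)$, unless $d_k$ is odd and $V_k\neq0$. In that case $q_k$ must have the form $q(v):=(v,v)$ with $v\in V_k$, and $R_\infty=O(V_k)_v$. Its Haar measure is the one whose quotient measure on the quadric is $dv/dq$.*

*Let $R_q=R_1\times\dots\times R_k\times R_\infty$. Then $\Sigma=\{(q,s,\tau):\tau\in\widehat R_q\}$, and on the piece indexed by $q$,*
$$d\mu=c\,\kappa_1\cdots\kappa_k\;ds\;d\mu_{R_q}(\tau).$$
*The constant $c>0$ depends on normalizations but not on $q,s,\tau$.*

The representations are constructed in the proof. Each is induced from $\tau$ tensored with characters and Weil representations.

### 1.4 A canonical operator

Call a linear algebraic group $\mathbf P$ in characteristic zero *quasi-reductive* if, over the algebraic closure, some coadjoint stabilizer is reductive. Call $\zeta\in\mathfrak p^*$ *special* if $\mathbf P_\zeta$ is reductive and $\zeta$ vanishes on $\mathfrak p_\zeta$. These are the forms of reductive and unipotent type of [DKT].

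All real minimal parabolics are quasi-reductive (§6). So are all parabolics of types $A$ and $C$ [Pa2], and those listed in [DKT, BM] for the other types.

Let $\mathbf P$ be quasi-reductive over $\mathbb R$, and let $P$ be an open subgroup of $\mathbf P(\mathbb R)$. Let $B$ be the trace form of a faithful real algebraic representation. Choose a basis $(x_a)$ of $\mathfrak p$ of volume one. Let $p$ be the **lowest nonzero homogeneous component** of the polynomial
$$\zeta\longmapsto\det\big(B(x_a,x_b)+\zeta([x_a,x_b])\big).\tag{3}$$
We shall see that (3) is not identically zero. Put $d=\deg p$ and
$$u=(2\pi i)^{-d}\,\mathrm{sym}(p)\in U(\mathfrak p_{\mathbb C}),$$
where sym is symmetrization.

**Theorem B.** *There are finitely many $P$-orbits of special forms, with representatives $\zeta_j$ and stabilizers $R_j$. Twist $R_j$ by $Mp(\mathfrak p/\mathfrak r_j)$, and give it the Haar measure defined by $B$. Then:*

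1. *$d=\dim P-\dim R_j$ for every $j$.*
2. *In the left regular representation, $u$ is essentially self-adjoint on smooth vectors, and its closure is injective.*
3. *$D=|u|^{1/2}$ is a Dixmier–Pukánszky operator. There are pairwise inequivalent irreducible representations $\pi_{j,\tau}$, $\tau\in\widehat R_j$, such that*
$$f(g)=\sum_j\int_{\widehat R_j}\operatorname{tr}\pi_{j,\tau}\big(D\,r(g)f\big)\,d\mu_{R_j}(\tau),\qquad f\in\mathcal S(P).$$
*Here $\pi(Df)$ means $|\pi(u)|^{1/2}\pi(f)$. This operator is trace class almost everywhere, with integrable trace norm.*

### 1.5 What is new

Theorem A puts no condition on the parabolic. It includes the parabolics that are not good. It also includes the orthogonal ones that are not quasi-reductive, which by [DKT] are exactly those where some $s_i$ occurs. It determines the rational orbits, metaplectic twists and densities. It holds in positive characteristic, where [Du, KT] do not apply.

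Theorem B supplies a differential operator in cases where [LW2] shows that none exists in the centre of $U(\mathfrak n)$, such as the non-palindromic parabolics of $SL_n(\mathbb R)$. The operator (3), its injectivity and the resulting formula are, to my knowledge, new. Injectivity is the main point, since a nonzero semi-invariant can vanish on a set of positive Plancherel measure.

Non-quasi-reductive parabolics of exceptional groups are not treated.

Several tools are known, and I credit them here. Section 2 adapts the methods of Mackey, Kleppner–Lipsman [KL] and Duflo–Moore [DMo]. The moves (2) are Panyushev's [Pa1]. The recursion in §5.1 is Duflo's. The filtration in §5.2 is Kazhdan's; see [Ko].

## 2. Analytic lemmas

**Lemma 1.** *Let $P$ be one of the groups above, with a Plancherel system. For $f\in\mathcal S(P)$, the operator $K\pi(f)$ is trace class almost everywhere, its trace norm is integrable, and (1) holds.*

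*Proof.* We have $\pi(g)K\pi(g)^{-1}=\Delta(g)^{-1}K$. Hence $\pi(\Delta^{1/2}f)K^{1/2}\subset K^{1/2}\pi(f)$.

Write $\Delta^{1/2}f$ as a finite sum $\sum f_2^**f_1$ with $f_i\in\mathcal S(P)$. In the archimedean case this is the Dixmier–Malliavin theorem [DMa]. Otherwise use the idempotent of a small compact open subgroup.

By approximation in $L^1\cap L^2$, the transform $T_i$ of $f_i$ is the closure of $\pi(f_i)K^{1/2}$. Thus $T_2^*=K^{1/2}\pi(f_2)^*$. The closed operator $K\pi(f)$ therefore agrees with $\sum T_2^*T_1$ on the domain of $K^{1/2}$, and hence everywhere. Cauchy–Schwarz gives integrability of its trace norm, and
$$\int\operatorname{tr}(K\pi(f))\,d\mu=\sum\langle f_1,f_2\rangle=f(1).$$
Apply this to $r(g)f$. ∎

We say that $E$ *reduces to* groups $E_\xi$ *with weight* $\nu$ if every measurable family of Plancherel systems $(\Sigma_\xi,\mu_\xi)$ for the $E_\xi$ yields one for $E$, with measure $d\mu_\xi\,d\nu(\xi)$. Multiplying a Haar measure by $c$ divides the corresponding Plancherel measure by $c$.

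### The abelian step

Let $A\supset\mathbb T$ be a closed normal abelian subgroup of $E$. Let $A^\vee$ be the set of its characters that are the identity on $\mathbb T$. Give it the measure $d\eta$ dual to that of $A/\mathbb T$. Let $\alpha(g)$ be the modulus of conjugation by $g$ on $A/\mathbb T$.

Suppose we have finitely many data $(H,T,m,\nu)$ with these properties:

- $T\subset A^\vee$ is a Borel set with a $\sigma$-finite measure $\nu$, and all its points have stabilizer $H$.
- $m$ is a nonzero Radon measure on $E/H$ with $m(gY)=\alpha(g)^{-1}m(Y)$.
- The map $(y,\xi)\mapsto y\xi$ is injective on $\bigsqcup(E/H\times T)$ and carries $\sum m\otimes\nu$ to $d\eta$.

By Weil's theorem on relatively invariant measures, $\Delta_H=\alpha^{-1}\Delta_E$ on $H$, and $H$ has a unique Haar measure with
$$\int_E\varphi(g)\alpha(g)^{-1}dg=\int_{E/H}\int_H\varphi(yh)\,dh\,dm(y).\tag{4}$$
In particular,
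$$\Delta_{H/A}=\Delta_E|_H.\tag{5}$$

**Lemma 2.** *Under these hypotheses, $E$ reduces to the twisted groups $E_\xi=H/\ker\xi$, $\xi\in T$, with weight $\nu$.*

The main case is that of finitely many open orbits with submersive orbit maps and conull union. Then each $T=\{\xi\}$ has mass one, and $m$ is the restriction of $d\eta$. Formula (4) says that the differential of the orbit map at $\xi$ preserves measure.

*Proof.* For a representation $\sigma$ of $E_\xi$, realize $\pi=\mathrm{Ind}_H^E\sigma$ on functions that are square integrable for $m$, with
$$\phi(xh)=\sigma(h)^{-1}\phi(x),\qquad(\pi(g)\phi)(x)=\alpha(g)^{1/2}\phi(g^{-1}x).$$
The operators $\pi(A)$ generate $L^\infty(E/H)$, and their spectral measure is carried by $E\xi$. By the imprimitivity theorem, the $\pi$ are irreducible and pairwise inequivalent. By (5) and induction in stages they have the required form, and $(K\phi)(y)=\Delta(y)K_\sigma\phi(y)$.

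For $f\in C_c(E)$ put
$$\hat f(g,\eta)=\int_{A/\mathbb T}f(ga)\eta(a)\,da,\qquad f_{x,y}(h)=\alpha(xhy^{-1})^{1/2}\hat f(xhy^{-1},y\xi).$$
Then $f_{x,y}\in C_c(E_\xi)$. By (4), the kernel of $\pi(f)$ with respect to $m$ is
$$\Delta(y)^{-1}\alpha(xy)^{1/2}\int_Hf(xhy^{-1})\alpha(h)^{1/2}\sigma(h)\,dh=\Delta(y)^{-1}\sigma(f_{x,y}).$$
So $\pi(f)K^{1/2}$ has kernel $\Delta(y)^{-1/2}\sigma(f_{x,y})K_\sigma^{1/2}$.

Using (4) and $\Delta_E=\alpha^{-1}\Delta_{E/A}$, we get
$$\Delta(y)^{-1}\int\|f_{x,y}\|_2^2\,dm(x)=\int_{E/A}|\hat f(g,y\xi)|^2\,dg .$$
Let $x,y$ range over a Borel section of $E/H$. The map $f\mapsto(\Delta(y)^{-1/2}f_{x,y})$ is the Fourier transform along $A$, followed by a bijective change of variables that preserves norms. It is therefore unitary onto
$$\bigoplus\int_T^\oplus L^2\big(E/H\times E/H;\,L^2(E_\xi)\big)\,d\nu(\xi).$$
Now apply the Plancherel transform of $E_\xi$, and identify square integrable kernels with Hilbert–Schmidt operators. ∎

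### The Heisenberg step

Assume $\operatorname{char}F\ne2$. Let $E=E'\mathcal N$ with both factors closed, $\mathcal N$ normal, and $E'\cap\mathcal N=\mathbb T$. Suppose that:

- $W=\mathcal N/\mathbb T$ is an $F$-vector space on which $E'$ acts linearly.
- The commutator on $\mathcal N$ is $\psi(\langle\,,\rangle)$ for a symplectic form on $W$.
- Some automorphism $\iota$ of $\mathcal N$ commutes with $E'$, fixes $\mathbb T$, and induces $-1$ on $W$.

Let $|\mathrm{Pf}|$ be the ratio of the self-dual measure on $W$ to the given measure.

**Lemma 3.** *$E$ reduces, with weight $|\mathrm{Pf}|$, to the group $E''$ obtained by twisting $E'$ by the inverse of the pullback of $Mp(W)$.*

*Proof.* Put $s(w)=n\,\iota(n)^{-1}$, where $n$ is any lift of $w/2$. This section is $E'$-equivariant, and
$$s(w)s(w')=\psi(\tfrac12\langle w,w'\rangle)\,s(w+w').$$
So $\mathcal N$ is the standard Heisenberg group, with $E'$ acting through $Sp(W)$.

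Let $\rho$ and $\omega$ be the Schrödinger and Weil representations. A representation $\tau$ of $E''$ gives the representation $\pi(gn)=\omega(g)\rho(n)\otimes\tau(g)$ of $E$. Since $\rho$ is irreducible, this construction preserves irreducibility and inequivalence. It commutes with induction, and $K_\pi=1\otimes K_\tau$.

We may assume that $dw$ is self-dual. The Weyl transform $\varphi\mapsto\rho(\varphi)=\int\varphi(w)\rho(s(w))\,dw$ is then unitary from $L^2(W)$ onto $HS(\mathcal H_\rho)$. Put $f_g(w)=f(gs(w))$ and $\Phi(g)=\omega(g)\rho(f_g)$. The map $f\mapsto\Phi$ is unitary onto $L^2(E'';HS(\mathcal H_\rho))$, and
$$\pi(f)=\int\Phi(g)\otimes\tau(g)\,dg.$$
Apply the Plancherel transform of $E''$ to each matrix entry of $\Phi$. ∎

We use the following standard facts about extensions by $\mathbb T$ [We; MVW, Chapters 2–3; Ku].

**(M1)** The class of $Mp(W)$ has order at most two. On the stabilizer of an isotropic subspace $I$, it is the pullback of the class of $Mp(I^\perp/I)$.

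**(M2)** For a dual pair of isometry groups $U(X)\times U(Y)\to Sp(X\otimes Y)$, the preimages of the two factors commute. The extension splits over $U(X)$, except when $X$ is symplectic and $Y$ is quadratic of odd dimension. In that case it is $Mp(X)$.

## 3. Proof of Theorem A(a) and A(b)

### 3.1 General linear groups

Let $Q(\mathbf a|\mathbf b)\subset GL_n(\mathbb D)$ be the stabilizer of the two flags
$$\langle e_1,\dots,e_{a_1+\dots+a_i}\rangle,\qquad C_j=\langle e_{b_1+\dots+b_j+1},\dots,e_n\rangle .$$
Then $P=Q(\mathbf a|n)$. We prove the statement for all $Q(\mathbf a|\mathbf b)$, with the multiset $\mathcal R(\mathbf a|\mathbf b)$, by induction on $n$.

Passing to the dual space exchanges $\mathbf a$ and $\mathbf b$, and replaces $\mathbb D$ by its opposite algebra. So assume $x=a_1\le y=b_1$. If $x=y$, the group is $GL_x(\mathbb D)\times Q(\mathbf a'|\mathbf b')$.

If $x<y$, put $X=\langle e_1,\dots,e_x\rangle$, $V'=\langle e_{x+1},\dots,e_n\rangle$ and $Y=V'/C_1$. Then
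$$Q(\mathbf a|\mathbf b)=(GL(X)\times Q')\ltimes\mathrm{Hom}(Y,X),\qquad Q'=Q(\mathbf a'\,|\,y-x,\mathbf b').$$
The reduced trace identifies the dual of $\mathrm{Hom}(Y,X)$ with $\mathrm{Hom}(X,Y)$.

*Case $y\le2x$.* The surjections form one open conull orbit. Let $\xi$ be a coordinate projection. Its stabilizer in $GL(X)\times Q'$ is the group of automorphisms of the fibre product $X\times_YV'$ that preserve $\ker\xi$, the preimages of the increasing flag of $V'$, and the spaces $0\times C_j$ for $j\ge1$. This group is $Q(2x-y,\mathbf a'|x,\mathbf b')$.

*Case $y>2x$.* Let $\xi$ be the coordinate inclusion onto the span of the last $x$ basis vectors of $Y$. The image of $Q'$ in $GL(Y)$ contains all upper triangular matrices, so the orbit of $\xi$ is open and conull. Its stabilizer is isomorphic to the subgroup of $Q'$ preserving $\xi(X)$. This group is $Q(\mathbf a'|y-2x,x,\mathbf b')$.

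In both cases Lemma 2 reduces the group to the stabilizer $Q''$. There is no twist, because the product is semidirect. It remains to compare measures. The sequence
$$0\to\mathfrak q''\to\mathfrak{gl}(X)\oplus\mathfrak q'\to\mathrm{Hom}(X,Y)\to0,\qquad(S,T)\mapsto T\xi-\xi S,$$
is exact already for matrices with integer entries. Surjectivity uses $S$ in the first case, and $S$ together with upper triangular $T$ in the second. The sequence therefore splits over $\mathbb Z$ and respects the product measures. So (4) gives $Q''$ its standard measure. This proves (a). ∎

### 3.2 Non-orthogonal isometry groups

Let $P_i\subset U(V_i)$ be the stabilizer of the induced flag. Then
$$P_{i-1}=(GL(X)\times P_i)\ltimes N_i,\qquad X=X_i/X_{i-1}.$$
The group $N_i$ is a central extension of $W_i=\mathrm{Hom}(V_i,X)$ by a vector group $Z_i$. The dual $\widehat Z_i$ is the space of $(-\epsilon)$-Hermitian forms on $X$, and $P_{i-1}$ acts on it through $GL(X)$. The commutator on $N_i$, followed by the character $b_i$, is $\psi$ of the tensor product form on $W_i$, up to a fixed nonzero scalar.

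Write the Haar measure of $P$ as a product of measures on the groups $GL(X)$, $W_i$, $Z_i$ and $U(V_k)$. Normalize the measure on $U(b_i)$ so that the differential $\mathfrak{gl}(X)/\mathfrak u(b_i)\to\widehat Z_i$ of the orbit map preserves measure. Let $|\mathrm{Pf}(b_i)|$ be the ratio of the self-dual measure on $W_i$ to the chosen one.

Since $V$ is not orthogonal, nondegenerate $(-\epsilon)$-Hermitian forms exist in every dimension. They form a conull finite union of open orbits, with submersive orbit maps. Apply Lemma 2 to $Z_i\mathbb T$, and then Lemma 3 with $\iota$ equal to conjugation by $-1_X$. This reduces $P_{i-1}$ to the groups $U(b_i)\times P_i$, with weights $|\mathrm{Pf}(b_i)|$.

By (M2), a new twist arises only if $V$ is symplectic. It is then $a_i$ times the class of $Mp(V_i)$ on $P_i$. By (M1) this class is pulled back from the quotient $Sp(V_k)$, so it does not affect the later steps. The total twist is $\sum a_i=d_k$ times the class of $Mp(V_k)$. This proves (b). ∎

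## 4. Proof of Theorem A(c)

Write $q(v)=(v,v)$. Identify an orthogonal Lie algebra with $\Lambda^2$ by
$$(a\wedge b)v=(b,v)a-(a,v)b.$$
In this section weights are computed up to constants independent of the parameters.

### 4.1 The basic reduction

Let $W$ be a nondegenerate quadratic space. Fix a basis of $W$, which defines its measure and its Gram determinant $\det W$. Let $M\subset O(W)$ be an algebraic subgroup. Put
$$Q(Y,W,M)=(GL(Y)\times M)\ltimes N,$$
where $N$ is the unipotent radical of the stabilizer of $Y$ in $O(Y\oplus W\oplus Y^*)$. Thus $\mathfrak n=(Y\wedge W)\oplus\Lambda^2Y$, and
$$[y\wedge w,\,y'\wedge w']=-(w,w')\,y\wedge y'.\tag{6}$$

**Lemma 4.**

1. *If $\dim Y=2m$, then $Q(Y,W,M)$ reduces to $Sp(2m)^{[\dim W]}\times M$, with weight $|\det W|^m$.*
2. *Let $\dim Y=2m+1$ and $W\ne0$. Suppose that the action $(t,g)\xi=t^{-1}g\xi$ of $F^\times\times M$ on $W$ satisfies the hypotheses of Lemma 2, with anisotropic base points $\xi$. Let $M_{F\xi}$ be the stabilizer of the line $F\xi$, with the measure given by (4). Then $Q(Y,W,M)$ reduces to the groups $Sp(2m)^{[\dim W+1]}\times M_{F\xi}$, with weight $|q(\xi)\det W|^m\,d\nu(\xi)$.*
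3. *If $\dim Y=2m+1\ge3$ and $W=0$, then $Q(Y,0,1)$ reduces to the stabilizer of a line in $Sp(2m)$.*

*Proof.* The characters of $\Lambda^2Y$ are the alternating forms on $Y$. Those of rank $2m$ form one open conull orbit. Apply Lemma 2 at such a form $b$.

In case 1, formula (6) gives the symplectic form $-b\otimes q$ on $Y\otimes W$. Apply Lemma 3 with $\iota=-1_Y$, and then (M2).

In the other cases write $Y=Y_0\oplus F\ell$, where $F\ell$ is the radical of $b$. The stabilizer of $b$ in $GL(Y)$ is
$$(F^\times\times Sp(Y_0))\ltimes(\ell\wedge Y_0^*).$$

In case 3, apply Lemma 2 to $\ell\wedge Y_0^*$. Its nontrivial characters form one orbit. The stabilizer in $F^\times\times Sp(Y_0)$ projects isomorphically onto a line stabilizer in $Sp(Y_0)$.

In case 2, consider the abelian subgroup $\exp(\ell\wedge W)$. It commutes with $\ell\wedge Y_0^*$. Its commutators with $N$ lie in $\ell\wedge Y$, on which $b$ vanishes. So it is normal in the reduced group, which acts on its characters
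$$\exp(\ell\wedge w)\mapsto\psi((\xi,w)),\qquad\xi\in W,$$
through $F^\times\times M$. Apply Lemma 2 again. The stabilizer of $\xi$ in $F^\times\times M$ is isomorphic to $M_{F\xi}$.

What remains of the unipotent part is a central extension of $(\ell\wedge Y_0^*)\oplus(Y_0\wedge W)$ by $\mathbb T$. Its commutator is given by (6) and by
$$[\ell\wedge y^*,\,y'\wedge w]=(y^*,y')\,\ell\wedge w.$$
Identify $Y_0^*$ with $Y_0$ by means of $-b$. The space becomes $Y_0\otimes\widetilde W$, with commutator form $-b\otimes\tilde q$. Here $\widetilde W=Fe\oplus W$, and $\tilde q$ extends $q$ by
$$(e,e)=0,\qquad(e,w)=(\xi,w).$$
We have $\widetilde W=F(e-\xi)\perp W$ and $\tilde q(e-\xi)=-q(\xi)\ne0$. So the commutator form is symplectic, with $|\mathrm{Pf}|=|q(\xi)\det W|^m$. The group $Sp(Y_0)\times M_{F\xi}$ acts through the dual pair $Sp(Y_0)\times O(\widetilde W)$. Apply Lemma 3 with $\iota=-1_{Y_0}$, and then (M2).

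Finally, $q(\xi)$ is locally a constant times the square of a continuous function of $\xi$. Rescaling $e-\xi$ therefore identifies the symplectic spaces for nearby base points, equivariantly and continuously. So the splittings can be chosen measurably in $\xi$. ∎

### 4.2 Stabilizers of vectors

As before, $P_i\subset O(V_i)$ is the stabilizer of the induced flag. With $X=X_i/X_{i-1}$ we have $V_{i-1}=X\oplus V_i\oplus X^*$ and
$$P_{i-1}=Q(X,V_i,P_i).\tag{7}$$

Write $X=Y\oplus Fx$ and, dually, $X^*=Y^*\oplus Fx^*$. For $\gamma\in F^\times$ put
$$v=x^*+\tfrac\gamma2x,\qquad w=x^*-\tfrac\gamma2x .$$
Then $q(v)=\gamma$, $q(w)=-\gamma$ and $(v,w)=0$.

Every vector of norm $\gamma$ outside $X^\perp$ is $P_{i-1}$-conjugate to $v$. Indeed, $GL(X)$ moves its $X^*$-component to $x^*$. Then $\exp(x\wedge V_i)$ removes its $V_i$-component, and $\exp(x\wedge Y)$ removes its $Y$-component.

We have $v^\perp=Y\oplus(V_i\perp Fw)\oplus Y^*$ and $v-w=\gamma x$. So an isometry fixing $v$ preserves $X$ exactly when it preserves $Y$ and fixes $w$ modulo $Y$. Therefore
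$$(P_{i-1})_v=Q(Y,\ V_i\perp Fw,\ P_i),\tag{8}$$
where $P_i$ fixes $w$.

Give $(P_{i-1})_v$ the Haar measure whose quotient measure at $v$ is $dv/dq$. *This is a multiple, independent of $\gamma$, of the product measure on the right of (8), with $w$ as a basis vector.* To see this, replace $x^*$ by $w$, which is a change of basis of determinant one. It gives
$$\mathfrak p_{i-1}=(\mathfrak p_{i-1})_v\oplus(x\wedge v^\perp).$$
The differential of the orbit map sends $x\wedge a$ to $-a$ for $a\in v^\perp$. Also $dq_v(x)=2$. Neither depends on $\gamma$. This also shows that the orbit map is submersive onto the quadric.

### 4.3 The recursion

If $d_i$ is even, put $G_i=P_i$. If $d_i$ is odd and $V_i\ne0$, put $G_i=(P_i)_{v_i}$, where $q(v_i)=q_i$, with the measure normalized by $dv/dq$. For $i<k$ take $v_i$ as in §4.2. For $i=k$ take any vector of that norm; all are conjugate by Witt's theorem.

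We have $G_0=P$. We show that $G_{i-1}$ reduces to $R_i\times G_i$ with weight $\kappa_i$.

*Even, even.* Apply Lemma 4(1) to (7).

*Odd, even.* Apply Lemma 4(1) to (8). Here $\dim Y=a_i-1$ is even, $\dim W\equiv n+1\pmod2$, and $|\det W|$ is proportional to $|q_{i-1}|$.

*Even, odd.* Apply Lemma 4(2) to (7). By §4.2, the $F^\times\times P_i$-orbits of the vectors $v_i$, one for each represented square class, are open with conull union. Since $-1\in P_i$, the line stabilizer is $\{\pm1\}\times G_i$. At $v_i$, the measure of $V_i$ is
$$|2q_i|\,d^\times t\cdot(dv/dq).$$
So passing from the normalization (4) to that of $G_i$ contributes a factor $|2q_i|$. The total weight is $|q_i|\cdot|q_i|^{(a_i-1)/2}$.

*Odd, odd.* Apply Lemma 4(2) to (8), with $\dim Y=a_i-1$ and $W=V_i\perp Fw$. Almost every vector of $W$ is conjugate to one of the form
$$\xi=v_i+sw,\qquad s\neq0,\qquad q(\xi)=q_i-q_{i-1}s^2\ne0.$$
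An element $(t,g)$ relating two such vectors has $t=\pm1$. Hence $s$ is determined exactly up to sign, and the stabilizer of $\xi$ is $G_i$.

Use the coordinates $t^{-1}(v+sw)$, with $v$ on the quadric $q(v)=q_i$. In them the measure of $W$ is
$$|t|^{-\dim W}|2q_i|\,d^\times t\cdot(dv/dq)\cdot ds .$$
The hypotheses of Lemma 2 therefore hold, with $d\nu=|2q_i|\,ds$ for our measure on $G_i$. Lemma 4(2) gives the fourth row of the first table.

It remains to treat $i=k$ when $V_k=0$ and $d_k$ is odd.

- If $a_k$ is even, use (8) with $W=Fw$ and $M=1$. There is one open orbit, that of $\xi=w$. Lemma 4(2) gives $Sp(a_k-2)^{[2]}$ with weight $|q_{k-1}|^{a_k-2}$.
- If $a_k=1$, then $G_{k-1}=F^\times$.
- If $a_k\ge3$ is odd, apply Lemma 4(3), and then part (b) with the one-dimensional form $\langle q_k\rangle$. The result is $O(1)\times Mp(a_k-3)$. The orbit map contributes $|2q_k|$, and the Pfaffian contributes $|q_k|^{(a_k-3)/2}$.

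This proves Theorem A. ∎

## 5. Proof of Theorem B

### 5.1 Duflo's recursion, with measures

**Proposition 5.** *Let $\operatorname{char}F=0$. Let $\mathbf P$ be quasi-reductive, and let $P$ be open of finite index in $\mathbf P(F)$. The special forms make up a nonempty finite union of $P$-orbits. Their stabilizers all have the same dimension.*

*For suitable representatives $\zeta_j$, the group $P$ reduces with weight one to the stabilizers $R_j$, twisted by $Mp(\mathfrak p/\mathfrak r_j)$. The Haar measure on $R_j$ is the one whose quotient measure on $\mathfrak p/\mathfrak r_j$ is self-dual for $\psi(\zeta_j([\,,]))$.*

*Proof.* We use induction on dimension in a larger class. Let $\mathbf E$ be a linear algebraic group with a central subgroup $\mathbf G_a$, with Lie algebra $Fz$. An open subgroup of finite index in $\mathbf E(F)$ contains all unipotent elements. It gives a twisted group by pushout along $\psi$.

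Consider only forms with $\zeta(z)=1$. Call $\zeta$ *reductive* if $\mathbf E_\zeta=\mathbf R\times\mathbf G_a$ with $\mathbf R$ reductive. Call it *special* if moreover $\zeta|_{\mathfrak r}=0$. Assume that a reductive form exists over $\bar F$. The proposition is the case $\mathbf E=\mathbf P\times\mathbf G_a$.

Let $\mathfrak n$ be the Lie algebra of the unipotent radical $\mathbf N$. Let $\mathfrak z_2$ be its second centre, and let $\mathfrak a$ be the centre of $\mathfrak z_2$.

*Case $\mathfrak a=Fz$.* Then $\mathfrak z_2$ is a Heisenberg algebra, possibly just $Fz$, and $\mathfrak n$ acts on it by inner derivations. So $\mathfrak n=\mathfrak z_2+\mathfrak c$, where $\mathfrak c$ is the centralizer of $\mathfrak z_2$. The ideal $\mathfrak c/Fz$ meets the centre of $\mathfrak n/Fz$ trivially, so it is zero. Hence $\mathbf E=\mathbf R\ltimes\mathbf N$, with $\mathbf R$ reductive and $\mathfrak n=\mathfrak v\oplus Fz$ for an $\mathbf R$-stable symplectic space $\mathfrak v$.

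Every form is $N$-conjugate to one that vanishes on $\mathfrak v$. Its stabilizer is then $\mathbf R_y\times\mathbf G_a$, where $y\in\mathfrak r$ corresponds to $\zeta|_{\mathfrak r}$ under a nondegenerate invariant form. The group $\mathbf R_y$ is reductive exactly when $y$ is semisimple. In that case the invariant form is nondegenerate on $\mathfrak r_y$, which contains $y$. So $\zeta$ is special exactly when $y=0$. Lemma 3 completes this case.

*Case $\mathfrak a\ne Fz$.* Let $\zeta$ be reductive. Then $\mathfrak a\cap\mathfrak e_\zeta$ is an ideal of $\mathfrak e_\zeta$ consisting of nilpotent elements, so it equals $Fz$. Equivalently, $\zeta|_{\mathfrak a}$ has a Zariski open orbit in $\{\xi\in\mathfrak a^*:\xi(z)=1\}$. The $F$-points of this orbit are conull, and they form finitely many open orbits [BS].

Lemma 2 now reduces $\mathbf E$ to groups
$$\mathbf E'=\mathbf E_\xi/\exp\mathfrak k,\qquad\mathfrak k=\ker\xi\subset\mathfrak a.$$
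Since the orbit is open,
$$(\mathfrak e/\mathfrak e_\xi)\times\mathfrak k\to F,\qquad(y,a)\mapsto\xi([y,a]),\quad\text{is a perfect pairing.}\tag{9}$$

Hence $\exp\mathfrak k$ acts simply transitively on the forms $\zeta$ on $\mathfrak e$ that induce a given form $\zeta'$ on $\mathfrak e'$. It follows that $\mathbf E_\zeta\to\mathbf E'_{\zeta'}$ is an isomorphism, and that orbits of special forms correspond bijectively. The same holds over $\bar F$, where there is only one open orbit. So the inductive hypothesis passes to each $\mathbf E'$, and all the stabilizers have the same dimension.

Finally, $\mathfrak e'/\mathfrak e'_{\zeta'}$ is the symplectic reduction of $\mathfrak e/\mathfrak e_\zeta$ by the isotropic subspace $\mathfrak k$. By (M1), the metaplectic twists agree. Normalization (4) gives dual measures to the two spaces in (9), so self-dual measures correspond. ∎

### 5.2 The action of a semi-invariant

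Now let $F=\mathbb R$. Fix $\zeta=\zeta_j$, and put $d_0=\dim\mathfrak p/\mathfrak p_\zeta$.

**Proposition 6.** *Let $p'\in S(\mathfrak p)$ be homogeneous of degree $d'\le d_0$, with $\mathrm{Ad}(g)p'=\Delta(g)^{-2}p'$. Let $\pi$ be any representation attached to $\zeta$ by Proposition 5. On smooth vectors,*
$$\pi(\mathrm{sym}\,p')=\begin{cases}(2\pi i)^{d_0}\,p'(\zeta)\,K^2&\text{if }d'=d_0,\\0&\text{if }d'<d_0.\end{cases}$$

In particular the scalar does not depend on the representation $\tau$ of $R_j$.

*Proof.* **Step 1: a derivation.** Since $\zeta$ vanishes on $\mathfrak p_\zeta$, there is $h\in\mathfrak p$ with $\zeta([h,\cdot])=\zeta$. The solutions form an affine space stable under the reductive group $\mathbf P_\zeta$. So we may choose $h$ commuting with $\mathfrak p_\zeta$.

The endomorphism $\operatorname{ad}h-\frac12$ of $\mathfrak p/\mathfrak p_\zeta$ is infinitesimally symplectic. Hence
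$$2\operatorname{tr}\operatorname{ad}h=d_0.\tag{10}$$

Extend $\operatorname{ad}h$ to a derivation $\partial$ of $\mathfrak p\oplus\mathbb Rz$ by $\partial z=z$. The maps $e^{t\partial}$ come from algebraic automorphisms of $\mathbf P\times\mathbf G_a$, and they rescale $\zeta$. So they preserve $\mathfrak n$, $\mathfrak a$, $\mathfrak k$ and $\mathfrak e_\xi$ at every stage of the recursion leading to $\zeta$. Thus $\partial$ descends to each algebra $\mathfrak e$ in that recursion.

**Step 2: a filtration.** Put $\mathcal U(\mathfrak e)=U(\mathfrak e_{\mathbb C})/(z-2\pi i)$. Give a generalized eigenvector of $\partial$ with eigenvalue $\theta$ the degree $1-\operatorname{Re}\theta$. Then $z$ has degree zero, and taking a bracket lowers total degree by one. By Poincaré–Birkhoff–Witt, this defines a filtration of $\mathcal U(\mathfrak e)$ with associated graded algebra $S(\mathfrak e_{\mathbb C})/(z-2\pi i)$.

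For $U$ of degree $\le0$, let $\mathrm{ev}(U)$ be the value at $2\pi i\zeta$ of its degree-zero symbol.

By (10), $\partial p'=d_0p'$. So $p'$ is homogeneous of degree $d'-d_0$ in the new grading. It therefore suffices to prove the following claim at every stage.

> If $U\in\mathcal U(\mathfrak e)$ has degree $\le0$ and $\mathrm{Ad}(g)U=\Delta(g)^{-2}U$, then $\pi(U)=\mathrm{ev}(U)K^2$ on smooth vectors.

**Step 3: the last stage.** Here $\mathfrak e=\mathfrak r\oplus\mathfrak v\oplus\mathbb Rz$, where $\mathfrak r$ is the image of $\mathfrak p_\zeta$ and $\mathfrak v=\mathfrak n\cap\ker\zeta$. The derivation $\partial$ kills $\mathfrak r$ and preserves $\mathfrak v$. Also $\Delta=1$ and $K=1$.

Write $U=\sum w_\gamma x^\gamma$. Here the $x^\gamma$ are ordered monomials in a basis of $\mathfrak r$, and the $w_\gamma$ lie in the Weyl algebra generated by $\mathfrak v$. Since $U$ commutes with $\mathfrak v$, the nonzero $w_\gamma$ with $|\gamma|$ maximal are central in the Weyl algebra. Hence they are scalars.

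Those terms have degree $|\gamma|$, so $|\gamma|=0$. Thus $U$ is the scalar $\mathrm{ev}(U)$.

**Step 4: an abelian stage.** Choose an ordered basis of generalized eigenvectors adapted to $\mathfrak k\subset\mathfrak e_\xi\subset\mathfrak e$. Let $y_1,\dots,y_l$ be its members outside $\mathfrak e_\xi$. Modulo the right ideal $\mathfrak k\,\mathcal U(\mathfrak e)$ we can write uniquely
$$U\equiv\sum_\gamma U_\gamma y^\gamma,\qquad U_\gamma\in\mathcal U(\mathfrak e').$$

For $a\in\mathfrak k$, semi-invariance gives $Ua=aU\equiv0$. On the other hand,
$$U_\gamma y^\gamma a\equiv2\pi i\sum_b\gamma_b\,\xi([y_b,a])\,U_\gamma y^{\gamma-e_b}+(\text{terms of lower order in }y).$$
By (9), all partial derivatives in $y$ of the top-order part of $\sum U_\gamma y^\gamma$ vanish. Hence $U\equiv U_0$.

The element $U_0$ has degree $\le0$. Since $\zeta|_{\mathfrak k}=0$, we have $\mathrm{ev}(U_0)=\mathrm{ev}(U)$. By (5), $U_0$ is semi-invariant of weight $\Delta_{E'}^{-2}$.

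Let $\chi(x)=\frac12\operatorname{tr}(\operatorname{ad}x|_{\mathfrak a})$, a character of $\mathfrak e'$. Let $U'$ be the image of $U_0$ under the automorphism $x\mapsto x+\chi(x)$. Since $\chi\circ\partial=0$, this substitution changes only generators of degree one, and it changes them by scalars. So $U'$ has degree $\le0$, the same weight, and $\mathrm{ev}(U')=\mathrm{ev}(U)$.

Write $\pi=\mathrm{Ind}\,\sigma$ as in Lemma 2. A smooth vector $\phi$ of $\pi$ is a smooth function whose values are smooth vectors of $\sigma$ [Po]. For $x\in\mathfrak e_\xi$,
$$(\pi(x)\phi)(1)=(\sigma(x)+\chi(x))\,\phi(1),$$
and this vanishes for $x\in\mathfrak k$. By induction,
$$(\pi(U)\phi)(1)=\sigma(U')\phi(1)=\mathrm{ev}(U)\,K_\sigma^2\,\phi(1).$$
Apply this to $\pi(y)^{-1}\phi$ and use semi-invariance. We obtain
$$(\pi(U)\phi)(y)=\mathrm{ev}(U)\,\Delta(y)^2K_\sigma^2\,\phi(y)=\mathrm{ev}(U)\,(K^2\phi)(y).\qquad∎$$

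### 5.3 Conclusion

Since $B$ is invariant, every homogeneous component of (3) is semi-invariant of weight $(\det\mathrm{Ad})^2=\Delta^{-2}$.

By Propositions 5 and 6, the symmetrization of a component of degree less than $d_0$ acts by zero in the regular representation. So every such component is zero.

Evaluate the component of degree $d_0$ at $\zeta_j$, in a basis of volume one adapted to $\mathfrak r_j\subset\mathfrak p$. The value is
$$\det\big(B|_{\mathfrak r_j}\big)\cdot\det\big(\zeta_j([\,,])|_{\mathfrak p/\mathfrak r_j}\big).\tag{11}$$
The trace form of a faithful algebraic representation of a reductive group is nondegenerate, so (11) is nonzero. Hence this component is $p$, and $d=d_0$. By Proposition 6,
$$\pi_{j,\tau}(u)=p(\zeta_j)K^2,\qquad p(\zeta_j)\in\mathbb R^\times.$$

Under the Plancherel transform, $u$ therefore agrees on smooth vectors with the injective self-adjoint operator that is $p(\zeta_j)K^2$ on the $j$-th summand. The smooth vectors are dense. They are stable under the projections onto the summands and under the group $K^{it}$. So they form a core for that operator. This proves assertion 2, and shows that $D$ acts in $\pi_{j,\tau}$ by $|p(\zeta_j)|^{1/2}K$.

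By (11), the measure defined by $B$ on $\mathfrak r_j$ is $|p(\zeta_j)|^{1/2}$ times the measure of Proposition 5. So the corresponding Plancherel measure is divided by $|p(\zeta_j)|^{1/2}$. The two factors cancel, and assertion 3 follows from (1). ∎

## 6. The case of minimal parabolics

We check that Theorem B applies to a real minimal parabolic $P=MAN$. As in [W1], let $\beta_1,\dots,\beta_m$ be the cascade of strongly orthogonal restricted roots. Write
$$\mathfrak n=\bigoplus_r(\mathfrak v_r\oplus\mathfrak z_r),\qquad\mathfrak z_r=\mathfrak g_{\beta_r},\qquad\mathfrak s=\bigoplus_r\mathfrak z_r.$$
Here $\mathfrak v_r$ and $\mathfrak z_r$ are the eigenspaces of $\beta_r^\vee$ for the eigenvalues $1$ and $2$, inside the centralizer of the earlier coroots.

Choose $0\ne f_r\in\mathfrak g_{-\beta_r}$. Let $\lambda_r\in\mathfrak p^*$ be pairing with $f_r$ under the Killing form, and put $\lambda=\sum\lambda_r$.

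Each $f_r$ lies in an $\mathfrak{sl}_2$-triple with $\beta_r^\vee$. Hence $\lambda_r([\,,])$ is nondegenerate on $\mathfrak v_r$, and $[[\mathfrak z_r,f_r],f_r]=\mathfrak g_{-\beta_r}$. By strong orthogonality, $[\mathfrak z_r,f_r]\subset\mathfrak m+\mathfrak a$ commutes with the other $f_s$. So $MA\lambda$ is open in $\mathfrak s^*$.

For the form $\lambda([\,,])$, the subspace $\mathfrak z_1$ is isotropic and meets the radical trivially. The reduction $\mathfrak z_1^\perp/\mathfrak z_1$ is the orthogonal sum of the nondegenerate space $\mathfrak v_1$ and
$$(\mathfrak m+\mathfrak a)_{\lambda_1}\oplus\bigoplus_{r>1}(\mathfrak v_r\oplus\mathfrak z_r).$$
Repeating this reduction shows that $\dim\mathfrak p_\lambda=\dim(\mathfrak m+\mathfrak a)_\lambda$. Hence $\mathfrak p_\lambda=(\mathfrak m+\mathfrak a)_\lambda$. This algebra contains no nonzero nilpotent element, and $\lambda$ vanishes on it. So $\lambda$ is special.

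It follows that $d=\dim\mathfrak n+\dim\mathfrak s$. Thus $D$ has order $\frac12(\dim\mathfrak n+\dim\mathfrak s)$, as does Wolf's operator. Theorem B gives an inversion formula of the same form as his, with the constant determined.

The paper [W1] also asserts that each individual character $f\mapsto\operatorname{tr}\pi(f)$ is a tempered distribution. I do not claim this. Already for the $ax+b$ group, $\pi(f)$ need not be compact for a test function $f$.

## References

- **[BM]** K. Baur, A. Moreau, *Quasi-reductive (bi)parabolic subalgebras in reductive Lie algebras*, arXiv:0812.4275.
- **[BE]** B. Bekka, S. Echterhoff, *On unitary representations of algebraic groups over local fields*, Represent. Theory 25 (2021), 508–526.
- **[Be]** J. Bernstein, *All reductive p-adic groups are tame*, Funct. Anal. Appl. 8 (1974).
- **[BS]** A. Borel, J.-P. Serre, *Théorèmes de finitude en cohomologie galoisienne*, Comment. Math. Helv. 39 (1964).
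- **[DMa]** J. Dixmier, P. Malliavin, *Factorisations de fonctions et de vecteurs indéfiniment différentiables*, Bull. Sci. Math. 102 (1978).
- **[Dj]** N. Djebali, *Sous-groupes réductifs canoniques des sous-groupes biparaboliques de SO(n,ℂ) ou SO(p,q) dont l'algèbre de Lie est quasi-réductive*, J. Lie Theory 28 (2018).
- **[Du]** M. Duflo, *Théorie de Mackey pour les groupes de Lie algébriques*, Acta Math. 149 (1982).
- **[DKT]** M. Duflo, M. S. Khalgui, P. Torasso, *Algèbres de Lie quasi-réductives*, Transform. Groups 17 (2012); arXiv:1106.1730.
- **[DMo]** M. Duflo, C. C. Moore, *On the regular representation of a nonunimodular locally compact group*, J. Funct. Anal. 21 (1976).
- **[KT]** M. S. Khalgui, P. Torasso, *La formule de Plancherel pour les groupes de Lie presque algébriques réels*, J. Funct. Anal. 235 (2006).
- **[KL]** A. Kleppner, R. Lipsman, *The Plancherel formula for group extensions* I, II, Ann. Sci. ENS 5 (1972), 6 (1973).
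- **[Ko]** B. Kostant, *On Whittaker vectors and representation theory*, Invent. Math. 48 (1978).
- **[Ku]** S. Kudla, *Splitting metaplectic covers of dual reductive pairs*, Israel J. Math. 87 (1994).
- **[LW1]** R. Lipsman, J. A. Wolf, *The Plancherel formula for parabolic subgroups of the classical groups*, J. Analyse Math. 34 (1978).
- **[LW2]** R. Lipsman, J. A. Wolf, *Canonical semi-invariants and the Plancherel formula for parabolic groups*, Trans. Amer. Math. Soc. 269 (1982), 111–131.
- **[MVW]** C. Mœglin, M.-F. Vignéras, J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291.
- **[MY]** A. Moreau, O. Yakimova, *Coadjoint orbits of reductive type of seaweed Lie algebras*, arXiv:1101.0902.
- **[Pa1]** D. Panyushev, *Inductive formulas for the index of seaweed Lie algebras*, Mosc. Math. J. 1 (2001).
- **[Pa2]** D. Panyushev, *An extension of Raïs' theorem and seaweed subalgebras of simple Lie algebras*, Ann. Inst. Fourier 55 (2005).
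- **[Po]** N. S. Poulsen, *On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups*, J. Funct. Anal. 9 (1972).
- **[We]** A. Weil, *Sur certains groupes d'opérateurs unitaires*, Acta Math. 111 (1964).
- **[W1]** J. A. Wolf, *The Plancherel formula for minimal parabolic subgroups*, J. Lie Theory 24 (2014), 791–808.
- **[W2]** J. A. Wolf, *Stepwise square integrability for nilradicals of parabolic subgroups and maximal amenable subgroups*, J. Lie Theory 27 (2017), 845–886.
- **[W3]** J. A. Wolf, *Stepwise square integrable representations: the concept and some consequences*, arXiv:1511.09064.
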